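# Confluence of linearized surjective pairing

Claude

*Autonomous unpublished manuscript*

## — RTA Problem 17, and unique normal forms for the extensional λ-calculus with pairs —

**Abstract.** Surjective pairing is the classical example of a non-left-linear rule that destroys confluence. This paper shows that confluence is restored when the equality test in the rule is replaced by a convertibility test, both in combinatory logic and in the λβ-calculus. This settles the confluence question in Problem 17 of the RTA list of open problems (de Vrijer, 1991). The proof compares terms through their iterated projections, and needs only one of the two conditional rules in the problem.

We also prove that the λβη-calculus with surjective pairing has unique normal forms, which answers a question of Klop and de Vrijer. For this result we introduce an abstract machine that walks on the universal cover of a graph of convertibility classes.

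## 1 Introduction

Critical pairs do not determine whether a non-terminating, non-left-linear term rewriting system (TRS) is confluent. There are non-confluent systems with no critical pairs at all [5, 7]. Positive results have been obtained along three main lines.

- The first excludes overlaps and restricts right-hand sides, for instance to simple right-linear ones [17]. Recently, Sakai, Ogawa and Oyamaguchi [14] proved that non-$E$-overlapping weakly shallow TRSs are confluent.
- The second restricts the terms being rewritten. For example, the simply typed λ-calculus with surjective pairing is confluent [13].
- The third, *conditional linearization* [19], keeps the terms and their convertibility, but lets a repeated variable match convertible subterms instead of identical ones. If the linearized left-hand sides do not overlap, the resulting system is confluent, and the original one has unique normal forms. Root overlaps such as those of the parallel conditional can also be handled [2, 3, 11].

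None of these methods gives confluence for the following standard system or for its linearization.

**Example 1.** Combinatory logic with surjective pairing is the applicative TRS $R_{sp}$ with the rules

$$Ix\to x,\qquad Kxy\to x,\qquad Sxyz\to xz(yz),$$
$$D_1(Dxy)\to x,\qquad D_2(Dxy)\to y,\qquad D(D_1x)(D_2x)\to x .$$

It is not confluent [7]. The rule for $S$ is neither right-linear nor weakly shallow, and the last rule overlaps the projection rules below the root.

Linearizing the last rule gives the two conditional rules

$$D(D_1x)(D_2y)\to x\ \Leftarrow\ x\leftrightarrow^* y,\qquad\qquad D(D_1x)(D_2y)\to y\ \Leftarrow\ x\leftrightarrow^* y .$$

Let $R_2$ be $R_{sp}$ with its last rule replaced by both of them, and let $R_1$ use only the first. Problem 17 of *Open Problems in Rewriting* [4] asks whether $R_2$ is confluent and, if so, whether it has an effective normal form strategy.

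A second question concerns the λ-calculus. De Vrijer [18] proved that surjective pairing is conservative over λβ, using an auxiliary calculus that is confluent modulo an equivalence. Building on this, Klop and de Vrijer [8] proved uniqueness of normal forms. They asked whether these results survive the addition of η. Støvring [15] proved conservativity, and noted that uniqueness of normal forms remained open. To the best of our knowledge, neither this question nor Problem 17 has been answered since.

We prove the following.

1. *Linearized surjective pairing is confluent*, both over combinators and over λβ (Theorem 17). In particular, $R_1$ and $R_2$ are confluent (Corollary 18).
2. *The λβη-calculus with surjective pairing has unique normal forms*: convertible normal forms are identical (Theorem 23).

**Remarks.** For the supplementary question in Problem 17, we give a total computable normalizing strategy (Corollary 19). It may perform several steps at once, as in the general definition of a strategy [1, §13.1]. We do not construct a one-step strategy.

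The proofs are self-contained, but they borrow several ideas. The relation of Section 4 is a two-sided variant of the inductive presentations of standard reduction by Plotkin [12] and Kashima [6]. Section 5 uses Tait–Martin-Löf parallel reduction [16]. The machine of Section 6 is a variant of Krivine's machine [9]. Lassen [10] has also studied pairs through head evaluation.

**Organization.** Section 2 explains both arguments informally, and Section 2.4 gives the plan of the remaining sections.

## 2 Overview and intuition

From now on we write $\langle M,N\rangle$ for pairs and $\pi_1M,\pi_2M$ for projections.

### 2.1 The obstacle

Suppose that $N$ is convertible to $\langle A,B\rangle$. The linearized system then has the peak

$$\langle A,B\rangle\ \leftarrow\ \langle \pi_1\langle A,B\rangle,\ \pi_2N\rangle\ \to\ \langle A,\ \pi_2N\rangle .$$

To close it, we would like to join $B$ and $\pi_2N$. All we know about these terms is that they are convertible. Thus even this local peak seems to require the whole confluence theorem.

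### 2.2 Splitting a term along projections

We do not close peaks. Instead, we define a relation $\sim$ that implies joinability, and show that it is preserved by the steps of the *unconditional* system in both directions. It then contains convertibility, and the conversions that justify conditional steps never have to be analysed.

The relation is built from *splittings*. A term splits into a set $X$ if, under every sufficiently long sequence of projections, it evaluates to a member of $X$ under the same projections. For example, $\langle\pi_1A,\pi_2B\rangle$ splits into $\{A,B\}$. A derivation of $M\sim N$ may split either side, but must then treat every piece. This keeps track of $B$ even though the conditional rule discards it.

### 2.3 Adding η

The first proof uses the fact that an abstraction never reduces to a pair, which fails with η. Støvring's calculus avoids the difficulty by letting projections commute with application. However, it identifies the distinct normal forms $(\pi_1x)y$ and $\pi_1(xy)$.

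We regard evaluation as a walk on a graph whose vertices are convertibility classes. Contracting a redex of any kind amounts to crossing an edge and coming straight back. Hence the endpoint of the walk, lifted to the universal covering tree, is invariant under conversion. The walk of a normal form never turns back, so its endpoint reveals the outermost structure of that normal form.

### 2.4 Organization of the paper

Section 3 defines the calculi, head reduction and splitting. Section 4 introduces $\sim$, and Section 5 proves confluence. Section 6 treats η and uses only the notation of Section 3.1. Section 7 concludes.

## 3 Calculi with surjective pairing

### 3.1 Notation and terminology

Terms are given by

$$M,N::=x\mid MN\mid\langle M,N\rangle\mid\pi_1M\mid\pi_2M\mid V,$$

where $V$ ranges over *function values*. We treat two kinds of calculi simultaneously.

- In the *λ-calculus*, $V=\lambda x.M$, and we put $V\bullet N=M[N/x]$.
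- In a *combinator calculus*, $V=f(M_1,\dots,M_n)$ for a symbol $f$ of a fixed signature. Each $f$ has a *body*, a term $r_f$ with variables among $x_1,\dots,x_n,y$, and we put $V\bullet N=r_f[M_1/x_1,\dots,M_n/x_n,N/y]$.

Terms are taken up to α-conversion, and all relations below are invariant under renaming of variables. The *term formers* are application, pairing, $\pi_1$, $\pi_2$, and $\lambda x$ or the symbols $f$. Several inductive definitions share the following congruence rule.

> **(C)** Every variable is related to itself. Two terms with the same outermost former are related if their corresponding immediate subterms are related.

**Definition 2.** Consider the rules

$$\begin{array}{ll}
(\beta)\quad VN\to V\bullet N, & (\pi)\quad \pi_i\langle M_1,M_2\rangle\to M_i,\\[2pt]
(sp)\quad \langle\pi_1M,\pi_2M\rangle\to M,\qquad & (lin)\quad \langle\pi_1M,\pi_2N\rangle\to M\ \text{ if } M\approx N .
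\end{array}$$

The relation $\to$ is the closure of $(\beta),(\pi),(sp)$ under contexts, and $\approx$ is the equivalence it generates. The relation $\to_L$ is the closure of $(\beta),(\pi),(lin)$ under contexts.

We have ${\to}\subseteq{\to_L}\subseteq{\approx}$. Hence $\to_L$ also generates $\approx$, and Definition 2 agrees with the usual semi-equational reading of the condition.

For a word $w\in\{1,2\}^*$, define $M.w$ by $M.\varepsilon=M$ and $M.wi=\pi_i(M.w)$. Thus $M.i=\pi_iM$ and $(M.u).w=M.uw$.

### 3.2 Head reduction

**Definition 3.** *Head reduction* $\to_h$ is the least relation closed under the following rules.

- **(H1)** $\langle M_1,M_2\rangle.i\to_h M_i$.
- **(H2)** If $M\to_hM'$, then $M.i\to_hM'.i$.
- **(H3)** Let $k\ge0$. Suppose that for every $w\in\{1,2\}^k$ there is a function value $V_w\approx P$ with $P.w\to_h^*V_w.w$. Then $PN\to_hV_{1^k}\bullet N$.

A $(\beta)$-step at the root is the instance of (H3) with $k=0$ and $V_\varepsilon=P$.

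**Lemma 4.**

1. Head reduction is closed under substitution and contained in $\approx$. Pairs, and terms $V.w$ with $V$ a function value, have no head step.
2. Head reduction is deterministic.
3. If $M.iw\to_h^*A$, then either $A=M'.iw$ with $M\to_h^*M'$, or $M\to_h^*\langle M_1,M_2\rangle$ and $M_i.w\to_h^*A$.

*Proof.* (1) follows by inspection of the rules.

(2) We show, by induction on its derivation, that a head step is the only one from its source. Rules (H1) and (H2) exclude each other because pairs have no head step, so these two cases are immediate.

For (H3), consider a second instance, with depth $k'$ and values $V'_w$. Put $u=1^{\max(k,k')}$. By (H2), $P.u$ head-reduces both to $V_{1^k}.u$ and to $V'_{1^{k'}}.u$. By the induction hypothesis and the argument for (H2), every step of the first reduction is the only one from its source. Neither final term has a head step. Hence $V_{1^k}=V'_{1^{k'}}$.

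(3) If $M'$ is not a pair, every head step of $M'.iw$ comes from a head step of $M'$ by (H2). If $M'=\langle M_1,M_2\rangle$, the only head step leads to $M_i.w$. ∎

### 3.3 Splitting

**Definition 5.** A term $M$ *splits into* a set $X$ of terms *at depth $k$* if, for every $w\in\{1,2\}^k$, there is $A\in X$ with $M.w\to_h^*A.w$. We write $M\searrow X$ if this holds for some $k$.

Only finitely many members of $X$ are needed in a splitting. We write $X.u$ for $\{A.u\mid A\in X\}$.

**Proposition 6.**

1. A splitting at depth $k$ is also a splitting at every greater depth.
2. If $M\to_h^*A$ or $M=\langle A.1,A.2\rangle$, then $M\searrow\{A\}$.
3. If $M\searrow X$, then $M.u\searrow X.u$.
4. If $M\searrow X$ and $A\searrow Y$ for every $A\in X$, then $M\searrow Y$.

*Proof.* (1) follows from (H2). In (2), take depth $0$ or $1$, respectively. (3) follows from (1). For (4), take a common depth for the finitely many splittings involved and concatenate the reductions. ∎

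The next lemma is the only place in the confluence proof where $(lin)$-steps are constructed.

**Lemma 7.** We have ${\to_h}\subseteq{\to_L^*}$. If $M\searrow X$ and the members of $X$ are mutually convertible, then $M\to_L^*A$ for some $A\in X$.

*Proof.* Fix $n$, and assume that all head steps with a derivation of height at most $n$ belong to $\to_L^*$. We prove the following claim.

> Suppose that $M.w\to_h^*A_w.uw$ by such steps for all $w\in\{1,2\}^k$, where the $A_w$ are mutually convertible. Then $M\to_L^*A_w.u$ for some $w$. If all $A_w$ are function values, we can take $w=1^k$.

We use induction on $k$, for all $M$ and $u$. The case $k=0$ is the assumption. For $k>0$, apply Lemma 4(3) to each of the given reductions. This does not increase the heights of derivations.

**Case 1: the first alternative holds for some $w$.** Then $M\to_h^*A_w.u$, as required. If all $A_w$ are function values, then $M.1^k$ head-reduces to both $A_w.u1^k$ and $A_{1^k}.u1^k$. Hence $A_w=A_{1^k}$ by Lemma 4(1) and (2).

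**Case 2: the second alternative holds for all $w$.** By determinism, there is a single pair with $M\to_h^*\langle M_1,M_2\rangle$ and $M_i.w'\to_h^*A_{iw'}.uiw'$ for all $i$ and $w'$. The induction hypothesis, with $ui$ in place of $u$, gives $M_i\to_L^*A_{w_i}.ui$ for some $w_i$. In the case of function values we can take $w_1=1^k$. Therefore

$$M\to_L^*\langle\pi_1(A_{w_1}.u),\ \pi_2(A_{w_2}.u)\rangle\to_LA_{w_1}.u .$$

This proves the claim.

The inclusion ${\to_h}\subseteq{\to_L^*}$ now follows by induction on height. Rules (H1) and (H2) are immediate. For (H3), the claim with $u=\varepsilon$ gives $P\to_L^*V_{1^k}$, and a $(\beta)$-step finishes the reduction. The second statement is the claim with $u=\varepsilon$ and $n$ large. ∎

## 4 Joinability by splitting

### 4.1 The relation and its basic properties

**Definition 8.** The relation $\sim$ is the least relation closed under (C) and the following rules, where $X$ is finite.

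- **(L)** If $M\searrow X$ and $A\sim N$ for all $A\in X$, then $M\sim N$.
- **(R)** If $N\searrow X$ and $M\sim B$ for all $B\in X$, then $M\sim N$.

We write $M\unlhd N$ if $M\sim N$ has a derivation without (L). For function values, we write $V\simeq V'$ if $V\sim V'$ has a derivation ending with (C).

Both $\sim$ and $\unlhd$ are reflexive, and $\sim$ is symmetric.

**Lemma 9.**

1. If $M\sim N$, then $M$ and $N$ have a common $\to_L$-reduct. In particular, $M\approx N$.
2. If $M\sim M'$ and $N\sim N'$, then $M[N/x]\sim M'[N'/x]$. If $V\simeq V'$ and $N\sim N'$, then $V\bullet N\sim V'\bullet N'$.
3. If $N\to M$, then $M\unlhd N$.

*Proof.* (1) Use induction on the derivation. Case (C) is clear. In case (L), every $A\in X$ is joinable with $N$. The members of $X$ are thus mutually convertible, and $M$ reduces to one of them by Lemma 7. Case (R) is symmetric.

(2) The first statement follows by induction on the derivation of $M\sim M'$, since splittings are closed under substitution. The second follows from the first for abstractions, and from (C) for the symbols $f$.

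(3) For a root step, use Proposition 6(2), reflexivity and (R). For a step inside a context, add instances of (C). ∎

### 4.2 Inversion and closure under head reduction

Call a term *rigid* if it does not head-reduce to a pair. Function values are rigid. If $M$ is rigid, Lemma 4(3) shows that the head reducts of $M.u$ are the terms $M'.u$ with $M\to_h^*M'$. In particular, $M.u$ is rigid.

**Lemma 10.**

1. If $M$ is rigid and $M.u\sim N$, then $N\searrow\{B.u\mid M\sim B\}$.
2. If $V$ is a function value and $V\sim N$, then $N\searrow\{V'\mid V\simeq V'\}$.
3. If $\langle M_1,M_2\rangle\sim N$, then $M_i\sim N.i$ for $i=1,2$.

*Proof.* (1) First let $u=i$ be a single letter. We use induction on the derivation, for all rigid $M$.

- In case (C), $N=B.i$ with $M\sim B$.
- In case (R), use the induction hypothesis and Proposition 6(4).
- In case (L), we have $M.iw\to_h^*A.w$ for some word $w$ and some premise $A\sim N$. By rigidity, $A=M'.i$ with $M\to_h^*M'$, and $M'$ is rigid. The induction hypothesis gives $N\searrow\{B.i\mid M'\sim B\}$. Finally, $M'\sim B$ implies $M\sim B$ by (L).

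Now use induction on the length of $u$, the empty word being trivial. For $u=u'i$, the term $M.u'$ is rigid, so $N\searrow\{B.i\mid M.u'\sim B\}$. Each such $B$ splits into $\{B'.u'\mid M\sim B'\}$. Apply Proposition 6(3) and (4).

(2) Use induction on the derivation. Cases (C) and (R) are as in (1). In case (L), the terms $V.w$ have no head step, so $V\sim N$ is itself a premise.

(3) Use induction on the derivation.

- In case (C), $N=\langle N_1,N_2\rangle$ and $M_i\sim N_i$. Since $N.i\to_hN_i$, rule (R) applies.
- In case (R), $N\searrow X$, and the induction hypothesis gives $M_i\sim B.i$ for all $B\in X$. Since $N.i\searrow X.i$, rule (R) applies.
- In case (L), the pair splits into $X$ at some depth $k$. If one of the reductions in this splitting is empty, the pair belongs to $X$, and we use the induction hypothesis. Otherwise $k\ge1$, and each reduction starts by projecting the pair. Removing this first step gives $M_i\searrow X.i$. For $A\in X$ we have $A.i\sim N.i$ by (C), so rule (L) applies. ∎

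**Lemma 11.** If $M\sim N$ and $M\to_hM'$, then $M'\sim N$. The same holds for $\unlhd$.

*Proof.* We use an outer induction on the derivation of the head step, and an inner induction on the derivation of $M\sim N$.

**Case (R).** Apply the inner induction hypothesis to each premise.

**Case (L).** Let $M\searrow X$ be the splitting. If one of its reductions is empty, then $M\in X$, and the inner induction hypothesis applies. Otherwise, by determinism, each reduction starts with $M.w\to_hM'.w$. Hence $M'\searrow X$, and (L) gives $M'\sim N$.

**Case (C).** If the head step is by (H1), use Lemma 10(3). If it is by (H2), use the outer induction hypothesis and (C).

Suppose that it is by (H3), with depth $k$ and values $V_w$. Then $M=PA$ and $N=QB$, with $P\sim Q$ and $A\sim B$. For each $w\in\{1,2\}^k$, rule (C) gives $P.w\sim Q.w$. Applying the outer induction hypothesis along $P.w\to_h^*V_w.w$, we obtain $V_w.w\sim Q.w$. By Lemma 10(1), (2) and Proposition 6,

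$$Q.w\searrow\{V'.w\mid V_w\simeq V'\}.$$

Take a common depth $m$ for these splittings. For every $w'\in\{1,2\}^m$ there is then a function value $V'_{ww'}$ with

$$Q.ww'\to_h^*V'_{ww'}.ww'\qquad\text{and}\qquad V_w\simeq V'_{ww'} .$$

By Lemma 9(1), $V'_{ww'}\approx V_w\approx P\approx Q$. Hence (H3) gives $N\to_hV'_{1^{k+m}}\bullet B$. By Lemma 9(2),

$$M'=V_{1^k}\bullet A\ \sim\ V'_{1^{k+m}}\bullet B,$$

and (R) gives $M'\sim N$.

This proof, like those of Lemma 9(2) and Lemma 10, constructs an instance of (L) only when a given derivation contains one. It therefore also proves the statement for $\unlhd$. ∎

### 4.3 Extensionality for pairs

**Lemma 12.** If $M.w\sim N.w$ for all $w\in\{1,2\}^k$, then $M\sim N$.

*Proof.* By iteration, it suffices to treat $k=1$.

Suppose first that $M\to_h^*\langle M_1,M_2\rangle$ and $N\to_h^*\langle N_1,N_2\rangle$. Then $M.i\to_h^*M_i$ and $N.i\to_h^*N_i$. Lemma 11 and symmetry give $M_i\sim N_i$. Now apply (C), (L) and (R).

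Otherwise we may assume, by symmetry, that $M$ is rigid. Lemma 10(1) gives $N.i\searrow\{B.i\mid M\sim B\}$ for $i=1,2$, at some common depth $m$. Together, these say that $N$ splits into $\{B\mid M\sim B\}$ at depth $m+1$. Apply (R). ∎

**Corollary 13.** If $M\sim N$, and $M\to M'$ by a step at the root, then $M'\sim N$.

*Proof.* Root steps by $(\beta)$ and $(\pi)$ are head steps, so Lemma 11 applies. For $(sp)$, we have $M=\langle M'.1,M'.2\rangle$. Lemma 10(3) gives $M'.i\sim N.i$, and Lemma 12 applies. ∎

## 5 Confluence of linearized surjective pairing

### 5.1 A transfer lemma

We must show that $\sim$ is preserved by expansion and by reduction at arbitrary positions. The two proofs share the following argument.

**Lemma 14.** Let $\mathcal S$ be a relation on terms. Call $(M,N)$ *good* if $M\mathrel{\mathcal S}T$ implies $T\sim N$ for every term $T$. Assume that

- (i) $M\mathrel{\mathcal S}T$ implies $M.i\mathrel{\mathcal S}T.i$;
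- (ii) if $M\mathrel{\mathcal S}T$ and $M\to_hM'$, then $T\to_h^*T'$ and $M'\mathrel{\mathcal S}T'$ for some $T'$;
- (iii) goodness is closed under (C).

Then $M\sim N$ implies that $(M,N)$ is good.

*Proof.* It suffices to show that goodness is also closed under (R) and (L). Closure under (R) follows from rule (R) for $\sim$.

For (L), suppose that $M$ splits into $X$ at depth $k$, and that $(A,N)$ is good for every $A\in X$. Let $M\mathrel{\mathcal S}T$ and $w\in\{1,2\}^k$. Choose $A\in X$ with $M.w\to_h^*A.w$. By (i) and (ii), there is $T_w$ with

$$T.w\to_h^*T_w\qquad\text{and}\qquad A.w\mathrel{\mathcal S}T_w .$$

By (iii), $(A.w,N.w)$ is good, so $T_w\sim N.w$. Rule (L) gives $T.w\sim N.w$. As this holds for every $w$, Lemma 12 gives $T\sim N$. ∎

### 5.2 Closure under expansion and reduction

**Lemma 15.** If $T\to M$ and $M\sim N$, then $T\sim N$.

*Proof.* By Lemma 9(3), $M\unlhd T$. We apply Lemma 14 with $\mathcal S={\unlhd}$. Condition (i) is an instance of (C). Condition (ii) is Lemma 11, with $T'=T$.

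For (iii), let $M$ and $N$ be the same variable, or have the same outermost former with corresponding immediate subterms forming good pairs. We show $T\sim N$ by induction on a derivation of $M\unlhd T$. If it ends with (C), use goodness of the subterms and (C). If it ends with (R), then $T\searrow X$, and the induction hypothesis gives $B\sim N$ for all $B\in X$. Apply (L). ∎

Let *parallel reduction* $\Rrightarrow$ be the least relation closed under (C) and the following rules.

- If $V\Rrightarrow V'$ and $N\Rrightarrow N'$, then $VN\Rrightarrow V'\bullet N'$.
- If $M_i\Rrightarrow T$, then $\langle M_1,M_2\rangle.i\Rrightarrow T$.
- If $M\Rrightarrow T$, then $\langle M.1,M.2\rangle\Rrightarrow T$.

It is reflexive, and ${\to}\subseteq{\Rrightarrow}\subseteq{\approx}$. An induction on the derivation of $M\Rrightarrow M'$ shows that $M[N/x]\Rrightarrow M'[N'/x]$ whenever $N\Rrightarrow N'$. Hence $V\Rrightarrow V'$ and $N\Rrightarrow N'$ imply $V\bullet N\Rrightarrow V'\bullet N'$. Also, $V.w\Rrightarrow T$ implies $T=V'.w$ for a function value $V'$ with $V\Rrightarrow V'$.

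**Lemma 16.** If $M\to T$ and $M\sim N$, then $T\sim N$.

*Proof.* We apply Lemma 14 with $\mathcal S={\Rrightarrow}$. Condition (i) is an instance of (C).

For (iii), note that every parallel step $M\Rrightarrow T$ factors into a parallel step $M\Rrightarrow T_0$ ending with (C), followed by at most one root step $T_0\to T$. For example, for the last rule we take $T_0=\langle T.1,T.2\rangle$. Goodness of the immediate subterms gives $T_0\sim N$, and Corollary 13 gives $T\sim N$.

We prove (ii) by induction on the derivation of $M\to_hM'$. Let $M\Rrightarrow T$.

**Case (H1).** Here $M=\langle M_1,M_2\rangle.i$ and $M'=M_i$. There are three possibilities.

- The parallel step contracts the projection. Then $M'\Rrightarrow T$.
- We have $T=\langle T_1,T_2\rangle.i$ with $M_j\Rrightarrow T_j$. Take $T'=T_i$.
- We have $M_j=A.j$ for $j=1,2$, and $T=B.i$ with $A\Rrightarrow B$. Then $M'=A.i\Rrightarrow T$.

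**Case (H2).** Here $M=A.i$, and $A$ is not a pair. Hence $T=B.i$ with $A\Rrightarrow B$. Use the induction hypothesis and (H2).

**Case (H3).** Here $M=PA$. If the parallel step contracts the root, then $P$ is a function value. By determinism $M'=P\bullet A$, so $M'\Rrightarrow T$.

Otherwise $T=QB$ with $P\Rrightarrow Q$ and $A\Rrightarrow B$. Apply the induction hypothesis along each reduction $P.w\to_h^*V_w.w$. This gives $Q.w\to_h^*V'_w.w$ with $V_w\Rrightarrow V'_w$. Since $V'_w\approx V_w\approx P\approx Q$, rule (H3) gives $T\to_hV'_{1^k}\bullet B$. Finally, $M'=V_{1^k}\bullet A\Rrightarrow V'_{1^k}\bullet B$. ∎

### 5.3 Confluence and its consequences

**Theorem 17.** In the λ-calculus and in every combinator calculus, $M\approx N$ implies that $M$ and $N$ have a common $\to_L$-reduct. In particular, $\to_L$ is confluent.

*Proof.* Start from $N\sim N$, and apply Lemmas 15 and 16 along a conversion from $N$ to $M$. This gives $M\sim N$. Now use Lemma 9(1). ∎

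**Corollary 18.** The systems $R_1$ and $R_2$ are confluent.

*Proof.* Assign to $I,K,S,D,D_1,D_2$ the arities $1,2,3,2,1,1$. For each such constant $c$ of arity $n$, introduce symbols $c^0,\dots,c^{n-1}$, where $c^j$ takes $j$ arguments. Put $c^j(\vec x)\bullet y=c^{j+1}(\vec x,y)$ for $j<n-1$, and

$$I^0\bullet x=x,\qquad K^1(x)\bullet y=x,\qquad S^2(x,y)\bullet z=xz(yz),$$
$$D^1(x)\bullet y=\langle x,y\rangle,\qquad D_i^0\bullet x=\pi_ix .$$

This defines a combinator calculus. The embedding $c\mapsto c^0$ sends the two sides of each rule of $R_{sp}$ to convertible terms.

Conversely, read $c^j(M_1,\dots,M_j)$ back as $cM_1\cdots M_j$, read $\langle M,N\rangle$ as $DMN$, and read $\pi_iM$ as $D_iM$. This is a left inverse of the embedding. It maps a $\to$-step to at most one $R_{sp}$-step, so it preserves convertibility. It therefore maps a $\to_L$-step to at most one $R_1$-step.

By Theorem 17, any two $R_{sp}$-convertible terms are thus joinable in $R_1$. The three systems have the same convertibility, and $R_2$ contains $R_1$. ∎

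Linearization does not change the normal forms. Indeed, suppose that a normal form of the unconditional system contained a conditional redex. The two terms in the condition of a smallest such redex would be convertible normal forms of the linearized system. By confluence they would be equal, and the redex would be unconditional. Theorem 17 therefore also gives a new proof of uniqueness of normal forms without η [8].

**Corollary 19.** For $R_1$ and for $R_2$, there is a total computable map $F$ on terms such that $M$ reduces to $F(M)$, and the iterates $F^j(M)$ reach the normal form of $M$ whenever it exists.

*Proof.* Give the variable $x_j$ weight $j\ge1$ and every other symbol weight $1$. The set $U_n$ of terms of total weight at most $n$ is finite. Define the *$n$-certified* steps from terms of $U_n$ inductively. Unconditional steps are $n$-certified. A conditional step is $n$-certified if its condition has a conversion inside $U_n$, possibly empty, consisting of $n$-certified steps. These steps can be computed by saturation, and they remain certified when $n$ increases.

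For $M$ of weight $n$, define $F(M)$ by the first applicable clause, using $n$-certified steps.

1. If a certified conversion inside $U_n$ connects $M$ to a normal form, return that normal form. By confluence it is a reduct of $M$.
2. If a certified reduction from $M$ leaves $U_n$, choose one and return its first term outside $U_n$.
3. Otherwise return $M$.

We claim that clause 3 applies only if $M$ has no normal form. In that clause, the set $W$ of subterms of certified reducts of $M$ lies in $U_n$ and is closed under certified steps. For $T\in W$, let $m(T)$ be the largest weight of a certified reduct of $T$.

Suppose that $W$ contains an uncertified redex $T=D(D_1A)(D_2B)$, and choose one with $m(T)$ least. Every subterm of a certified reduct of $A$ or $B$ has a smaller value of $m$. Hence all reductions from $A$ and $B$ are certified. These two terms are joinable by Corollary 18, so $T$ is certified, a contradiction. Thus all reductions from $M$ are certified, and none ends in a normal form because clause 1 failed.

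Now suppose that $M$ has a normal form, and fix an $R_{sp}$-conversion to it. As long as clause 2 applies, the weight $n$ of the iterates increases, and the reduction performed so far is certified and lies in $U_n$. Eventually $U_n$ also contains the fixed conversion, and clause 1 applies. ∎

## 6 Unique normal forms in the extensional calculus

This section concerns the λ-calculus with the rules $(\beta)$, $(\pi)$, $(sp)$ and

$$(\eta)\qquad\lambda x.Mx\to M\quad\text{if $x$ is not free in $M$.}$$

From here on, $\to$, $\approx$ and "normal form" refer to these four unconditional rules. We write $M\mapsto M'$ for a root step, and $[M]$ for the $\approx$-class of $M$.

### 6.1 A machine on the covering tree

A *frame* $e$ is either $\pi_i\square$, of *kind* $\mathsf{proj}$, or $\square N$, of kind $\mathsf{app}$. Filling its hole with $M$ gives the term $e(M)$. Its class $[e]$ is $i$ or $[N]$, respectively. Pairs and abstractions are *introductions*, of kinds $\mathsf{proj}$ and $\mathsf{app}$. Every term is a variable, an introduction, or uniquely of the form $e(M)$.

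Let $\mathcal G$ be the directed multigraph whose vertices are the classes of terms. For each pair $([M],[e])$ it has an edge from $[M]$ to $[e(M)]$, whose kind is that of $e$.

Fix a class $\alpha$, and let $\mathcal T$ be the universal cover of $\mathcal G$ at $\alpha$. Explicitly, the vertices of $\mathcal T$ are the finite walks from $\alpha$ that may traverse edges in either direction, but never immediately undo a traversal. They form a tree, whose root $o$ is the empty walk. Each vertex $p$ lies over a class $\mathrm{cl}(p)$, the endpoint of its walk. Every edge of $\mathcal G$ leaving (entering) $\mathrm{cl}(p)$ lifts to exactly one edge of $\mathcal T$ leaving (entering) $p$.

An *entry* is a pair $(q,\kappa)$ of a vertex of $\mathcal T$ and a kind. A *store* $\rho$ assigns a frame of kind $\kappa$ to each entry $(q,\kappa)$.

**Definition 20.** A *state* is a triple $(M,p,\rho)$ with $[M]=\mathrm{cl}(p)$. It has the following deterministic transitions.

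- **Push.** If $M=e(A)$ with $e$ of kind $\kappa$, let $q\to p$ be the lift of $([A],[e])$ that enters $p$. Move to $(A,q,\rho')$, where $\rho'$ is $\rho$ with $e$ written at $(q,\kappa)$.
- **Pop.** If $M$ is an introduction of kind $\kappa$, let $e=\rho(p,\kappa)$, and let $M'$ be the contractum of the redex $e(M)$. Let $p\to q$ be the lift of $([M],[e])$ that leaves $p$. Move to $(M',q,\rho)$.

If $M$ is a variable $x$, the machine halts with *outcome* $(x,p)$.

The machine is only a proof device, and need not be computable.

An entry $(q,\kappa)$ is *dead at $p$* if $q\neq p$ and the path from $q$ to $p$ begins with an edge of kind $\kappa$ that leaves $q$. Otherwise it is *live at $p$*. We use two facts.

- A pop reads an entry of the current vertex, which is live.
- The only entry that can become live during a transition is the one written by a push.

To verify the second fact, suppose that the machine moves from $p$ to a neighbour $q$. Entries at other vertices keep their status, and those at $p$ were already live. An entry at $q$ was dead at $p$ exactly when the edge crossed has its kind and is directed from $q$ to $p$. In that case the transition is a push that writes this entry.

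### 6.2 Invariance of the outcome

**Lemma 21.** If $M\mapsto M'$, then two transitions lead from $(M,p,\rho)$ to a state $(M',p,\rho')$, where $\rho'$ agrees with $\rho$ on all entries live at $p$.

*Proof.* For $(\beta)$ and $(\pi)$, we have $M=e(A)$ for an introduction $A$ of the same kind as $e$. The push writes $e$ to an entry that is dead at $p$. The following pop reads $e$, contracts the redex, and returns along the same edge.

For $(\eta)$ and $(sp)$, the term $M$ is an introduction. The pop reads a frame $e$, crosses the lift of $([M],[e])$, and produces $e(M')$. Since $[M']=[M]$, the following push returns along the same edge. It writes $e$ back to the entry from which it was read. ∎

**Lemma 22.** Let $M,N\in\alpha$, and let $\rho$ be a store. The runs from $(M,o,\rho)$ and $(N,o,\rho)$ either both diverge or have the same outcome.

*Proof.* It suffices to treat the case $M\to N$. Let $\Rightarrow$ be the least relation closed under (C) and the rule

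> **(T)** if $A\mapsto A'$ and $A'\Rightarrow B$, then $A\Rightarrow B$.

This relation is reflexive, and ${\to}\subseteq{\Rightarrow}\subseteq{\approx}$. Root steps are closed under substitution. An induction on $A\Rightarrow B$ therefore gives $A[C/x]\Rightarrow B[C'/x]$ whenever $C\Rightarrow C'$.

Extend $\Rightarrow$ to frames: $\pi_i\square\Rightarrow\pi_i\square$, and $\square C\Rightarrow\square C'$ if $C\Rightarrow C'$. Call states $(A,p,\sigma)$ and $(B,p,\tau)$ *related* if $A\Rightarrow B$ and $\sigma(q,\kappa)\Rightarrow\tau(q,\kappa)$ for all entries live at $p$. The two initial states are related.

Consider two related states. The derivation of $A\Rightarrow B$ ends with an instance of (C), followed by finitely many instances of (T). By Lemma 21, the first state reaches in finitely many transitions a state that is still related to the second, and whose term is related to $B$ by (C). There are then three cases.

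- Both terms are the same variable. The machines halt with the same outcome.
- The terms are $e(A_0)$ and $e'(B_0)$, with $e\Rightarrow e'$ and $A_0\Rightarrow B_0$. The corresponding classes agree, so both machines push along the same edge. They write related frames.
- The terms are introductions of the same kind. The machines read related frames, so they pop along the same edge. The contracta are related, by the substitution property in the case of abstractions.

In the last two cases the new states are related, because only a freshly written entry can become live.

Thus each transition of the second run is matched by at least one transition of the first, and a halt is matched by a halt with the same outcome. As the machine is deterministic, the lemma follows. ∎

### 6.3 Runs of normal forms

**Theorem 23.** In the λβη-calculus with surjective pairing, convertible normal forms are identical.

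*Proof.* Let $M\approx N$ be normal forms. We use induction on the larger of their sizes.

Build $\mathcal T$ at $\alpha=[M]$. Choose distinct variables $z_0,z_1,\dots$ not occurring in $M$ or $N$. For a vertex $q$ at distance $d$ from $o$, put

$$\rho_0(q,\mathsf{proj})=\pi_1\square,\qquad\rho_0(q,\mathsf{app})=\square z_d .$$

> **Claim.** After $d$ transitions from $(M,o,\rho_0)$, the machine is at distance $d$ from $o$. Its term is a normal form of size at most $|M|-d$, in which no $z_j$ with $j\ge d$ is free.

We prove the claim by induction on $d$. Let $(A,p,\rho)$ be the state after $d$ transitions, and suppose that $A$ is not a variable. The machine has not visited $p$ before. Since $\mathcal T$ is a tree, the next transition increases the distance from $o$ unless it undoes the previous traversal.

**Case 1: $A$ is an introduction of kind $\kappa$.** The previous transition, if any, was not a push of kind $\kappa$, because the previous term was not a redex. So the next pop does not undo it. Moreover, the entry $(p,\kappa)$ still has its initial value. The next term is thus the first component of $A$, or its body with the bound variable renamed to the fresh variable $z_d$. It is normal and smaller than $A$.

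**Case 2: $A=e(B)$.** The next term $B$ is normal and smaller than $A$. Suppose that the push undoes the previous traversal. Then the previous transition was a pop from a normal introduction $P$, along the lift of $([B],[e])$. Hence $P\approx B$. By Case 1, that pop read an initial frame, and this frame has class $[e]$.

- If $P$ is a pair, then $P=\langle\pi_1B,C\rangle$ for some $C$, and $C\approx\pi_2P\approx\pi_2B$. The term $\pi_2B$ is normal, because $\pi_1B$ is. Both $C$ and $\pi_2B$ are smaller than $P$, so the main induction hypothesis gives $C=\pi_2B$. Thus $P$ is an $(sp)$-redex.
- If $P$ is an abstraction, then $P=\lambda z.BC$ with $z=z_{d-1}$ and $C\approx z$. The main induction hypothesis gives $C=z$. Since $B\approx P$ and $z$ is not free in $P$, we have $B\approx B[z'/z]$ for a fresh $z'$. Both terms are normal and smaller than $P$, so they are equal. Hence $z$ is not free in $B$, and $P$ is an $(\eta)$-redex.

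Both alternatives contradict the normality of $P$. This proves the claim, and the same claim holds for $N$.

Both runs therefore halt, and each follows the direct path from $o$ to its final vertex. By Lemma 22, they have the same outcome. If the final vertex is $o$, then $M$ and $N$ are the same variable. Otherwise their first transitions cross the same edge in the same direction.

- If these transitions are pushes, then $M=e(A)$ and $N=e'(B)$ with $A\approx B$ and $[e]=[e']$.
- If they are pops, then $M$ and $N$ are both pairs or both abstractions. Their corresponding immediate subterms are convertible, as we see by projecting or by applying both terms to a fresh variable.

In each case, $M$ and $N$ have the same outermost former and convertible immediate subterms. These are smaller normal forms, so the induction hypothesis gives $M=N$. ∎

**Remark 24.** Theorem 23 also holds when pairing is presented by the constants $D,D_1,D_2$, as in [8]. Given a normal form, η-expand the occurrences of these constants that lack arguments, and read the fully applied ones as pairs and projections. This translation is injective on normal forms, since η-normalizing the read-back recovers the original term. It produces normal forms, since a redex in the result would come from a redex in the original. It preserves convertibility, since it agrees up to β with substituting $\lambda xy.\langle x,y\rangle$ for $D$ and $\lambda x.\pi_ix$ for $D_i$.

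## 7 Conclusion

We have shown that conditional linearization makes surjective pairing confluent, despite its overlaps with the projection rules and without restricting duplication or nesting in the other right-hand sides. This answers the confluence question of RTA Problem 17. We have also shown that the extensional λ-calculus with surjective pairing has unique normal forms.

Two questions are left open. The first is whether the strategy of Corollary 19 can be replaced by a computable one-step strategy. The second is whether the linearized calculus remains confluent in the presence of η. The machine of Section 6 separates normal forms, but it does not construct common reducts of arbitrary convertible terms.
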